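\documentclass[a4paper,twoside,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exm}{Example}[section]

\newcommand{\g}{\mathfrak g}
\newcommand{\ug}{\mathfrak u}
\newcommand{\mg}{\mathfrak m}
\newcommand{\qg}{\mathfrak q}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\K}{\mathbb K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title[On canonical moving frames for curves of flags]{On canonical moving frames for curves of flags of constant type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Doubrov and Zelenko which attaches a canonical bundle of moving frames to an unparametrized curve of flags with constant symbol. The group need not be reductive and the normalization condition need not be invariant. No sequence of reductions is used. In suitable coordinates the normalization condition is a triangular system, equivalent to an ordinary differential equation on the graph of a map. The graph is the canonical bundle, the equation is its connection, and the triangular shape gives its symbol.
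\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be a finite-dimensional vector space over $\K=\mathbb R$ or $\mathbb C$, let $G$ be a Lie subgroup of $GL(W)$, and let $\mathcal O$ be an orbit of $G$ in a variety of flags of $W$. One would like to decide when two unparametrized curves in $\mathcal O$ differ by an element of $G$. Special cases include curves in projective and affine spaces and the Jacobi curves of vector distributions. The classical tool is Cartan's method of moving frames \cite{cartan,griffiths}.

B.~Doubrov and I.~Zelenko \cite{dz} made this method algebraic, in the spirit of N.~Tanaka \cite{tan} and Y.~Se-ashi \cite{seashi}. Their main theorem says that, once a normalization condition is chosen, every curve with constant symbol $\mg$ carries a canonical bundle of frames with a canonical Ehresmann connection. The bundle is principal if the normalization condition is invariant. In general it is only \emph{quasi-principal}: the tangent spaces to its fibers all have the same associated graded space, which is computed from $\mg$ by linear algebra. The general case is needed, because some symbols admit no invariant normalization condition \cite{dzpar}, and it is the starting point of the prolongation theory of \cite{dzquasi}.

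The earlier proofs known to us construct a new bundle in each degree. The original one \cite[\S5]{dz} uses two towers of bundles, auxiliary connections, a transformation rule for their structure functions, and an induction hypothesis in four parts. The shorter proof in \cite[\S3]{dzpar}, written for semisimple $G$, uses one tower and structure functions with values in Grassmannians. At each level one has to check that the reduction is a bundle, find its symbol, and find the group that acts on it. Zelenko's notes \cite{zel} on parametrized curves also pass through intermediate bundles with prescribed symbols. The extension to submanifolds by Doubrov, Y.~Machida and T.~Morimoto \cite{dmm} again uses a series of bundles.

Here we define the final bundle at once, as the union of all lifts of the curve that satisfy the normalization condition. This definition is global and involves no choices, so nothing has to be glued and uniqueness is immediate. To see what the union is, we write an arbitrary lift in coordinates $(y_k,z_k)$, where $k$ is the degree. The only lemma of the paper says that the normalization condition is equivalent to a system
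\[
\dot y_k=F_k(t,y_0,\dots,y_{k+1}),\qquad z_{k+1}=Z_{k+1}(t,y_0,\dots,y_k),\qquad k\geq0 .
\]
The equations for $z$ give the bundle and those for $y$ give the connection. The bundle is quasi-principal because $Z_{k+1}$ involves only variables of lower degree. An induction on the degree remains, but it consists of substitutions in one formula. There are no intermediate bundles, connections or structure groups.

Three ideas are borrowed. The description of the canonical bundle as the set swept out by normal frames appears, for parametrized curves, in \cite[Theorem~2.15]{zel}; see also \cite{zelli}. Expanding a single gauge transformation by degrees is the method by which V.~Drinfeld and V.~Sokolov \cite{ds} obtain canonical forms of first order operators. In their situation there are no variables $y$ and the transformation is unique. Differentiating constraints in order to eliminate derivatives is standard for differential-algebraic equations \cite{km}. Our contribution is the observation that one such elimination, with a record of which variables occur where, replaces the whole reduction procedure.

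Sections \ref{symbsec} and \ref{mainsec} recall the definitions and state the theorem. Section \ref{proofsec} contains the proof, which uses only elementary Lie theory and the local solvability of ordinary differential equations. Section \ref{hypsec} shows that two conventions used tacitly in \cite{dz} cannot be omitted. Submanifolds of higher dimension are not considered.

\section{Compatibility conditions and symbols of curves of flags}
\label{symbsec}

We work in the setting of \cite[\S\S2--4]{dz} and identify $W$ with its graded model by means of the isomorphism $J$ fixed there. If $\K=\mathbb C$, then ``smooth'' means holomorphic and ``interval'' means disc.

Thus $W=\bigoplus_{i=-\mu}^{-1}W_i$ is graded. Let $o$ be the flag of the subspaces $\bigoplus_{j\geq i}W_j$. The algebra $\gl(W)$ is graded too, and $(A)_k$ denotes the component of degree $k$ of $A\in\gl(W)$.
\medskip

{\bf Assumption 1} \emph{(compatibility with the grading). The orbit $\mathcal O$ is $G\cdot o$, and the Lie algebra of $G$ is a graded subalgebra $\g=\bigoplus_k\g_k$ of $\gl(W)$.}
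\medskip

Put $\g^k=\bigoplus_{j\geq k}\g_j$. The stabilizer $G_+$ of $o$ in $G$ has Lie algebra $\g^0$.

Let $t\mapsto\Lambda(t)$ be an immersed curve in $\mathcal O$, where $t$ is any local parameter. A \emph{lift} is a smooth $G$-valued function $\psi$ on an interval such that $\psi(t)\cdot o=\Lambda(t)$. Put $C_\psi=\psi^{-1}\psi'$. The other lifts on the same interval are the products $\psi b$ with $b(t)\in G_+$, and
\begin{equation}
\label{gauge}
C_{\psi b}=b^{-1}C_\psi b+b^{-1}b'.
\end{equation}

{\bf Assumption 2} \emph{(compatibility with differentiation). For every lift $\psi$ the function $C_\psi$ takes values in $\g^{-1}$.}
\medskip

By \eqref{gauge}, the line spanned by $(C_\psi(t))_{-1}$ depends only on $t$ and on the frame $\psi(t)$. Fix a line $\mg=\K\delta$ in $\g_{-1}$. The curve has \emph{constant symbol $\mg$} if over each of its points there is a frame for which this line is $\mg$. All such frames form a principal bundle $\widehat P_0$ over the curve, with structure group
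\[
S=\{b\in G_+:\ b^{-1}\delta b\in\mg+\g^0\}.
\]
(Smooth local sections exist because a smooth curve in $\mathbb P\g_{-1}$ that lies in the orbit $G_+/S$ is smooth as a curve in this orbit.) The local sections of $\widehat P_0$ are exactly the lifts with $C_\psi\in\mg+\g^0$.

\section{Algebraic prolongation and the main result}
\label{mainsec}

\subsection{Prolongation of the symbol}
Put $\ug_{-1}=\mg$ and
\begin{equation}
\label{prolong}
\ug_k=\{x\in\g_k:\ [\delta,x]\in\ug_{k-1}\},\qquad k\geq0 .
\end{equation}
Let $\ug_+=\bigoplus_{k\geq0}\ug_k$. The space $\ug=\mg\oplus\ug_+$ is the \emph{universal algebraic prolongation} of $\mg$. It is the symmetry algebra of the \emph{flat curve} $t\mapsto e^{t\delta}\cdot o$ (cf.\ \cite{doubkom}). Indeed, the vector field defined by $x\in\g$ is tangent to this curve if and only if $e^{-t\ad\delta}x\in\mg+\g^0$ for all $t$. This means that $(\ad\delta)^jx\in\mg+\g^0$ for all $j\geq0$, which by \eqref{prolong} means that $x\in\ug$.

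Let $U_+\subset S$ be the group of those elements of $G_+$ that preserve the germ of the flat curve at $o$. It has Lie algebra $\ug_+$ and it normalizes the symmetry algebra $\ug$. Let $U_0$ be the group of elements of $S$ of degree $0$. They only rescale $\delta$, so $U_0\subset U_+$.

The Lie algebra of $S$ is $\ug_0+\g^1$, so $U_0\exp\g^1$ is an open subgroup of $S$. The construction in \cite[\S4.2 and \S5]{dz} takes for granted that
\begin{equation}
\label{levi}
S=U_0\exp\g^1 .
\end{equation}
This is automatic for connected $G$ (Remark \ref{levirem}). We need it only at the very end of the proof.

\subsection{Quasi-principal subbundles}
For a subspace $L\subset\g$, let $\gr L$ be the span of the lowest nonzero homogeneous components of its elements. Then $\dim\gr L=\dim L$. Let $P$ be a fiber subbundle of $\widehat P_0$ with fibers $P(t)$. For $\psi\in P(t)$ put $L_\psi=\psi^{-1}T_\psi P(t)\subset\g^0$. The bundle $P$ is \emph{quasi-principal with symbol $\ug_+$} if $\gr L_\psi=\ug_+$ for all $\psi\in P$.

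\subsection{Normalization conditions and normal lifts}
A \emph{normalization condition} is a graded subspace $\cN=\bigoplus_{k\geq0}\cN_k$ such that
\begin{equation}
\label{normcond}
\g^0=\bigl(\ug_++[\delta,\g^1]\bigr)\oplus\cN .
\end{equation}
It is \emph{invariant} if $b^{-1}\cN b=\cN$ for all $b\in U_+$. In \cite{dz} these notions are phrased in $\Hom(\mg,\g^0)$, which we identify with $\g^0$ by evaluation at $\delta$. The action of $U_+$ used there differs from conjugation by a scalar factor, so it has the same invariant subspaces. That $\cN$ is graded is used from the first lines of \cite[\S5]{dz} and is stated explicitly in \cite{dzpar}. The theorem is false for arbitrary complements (Example \ref{nongraded}).

An \emph{Ehresmann connection} on $P$ is a line field $\cH$ transversal to the fibers. It \emph{satisfies the normalization condition $\cN$} if, for every $\psi\in P$ and $X\in\cH(\psi)$, the part of $\psi^{-1}X$ of nonnegative degree lies in $\cN$.

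\begin{defn}
A lift $\psi$ is called normal if $C_\psi$ takes values in $\mg\oplus\cN$.
\end{defn}

Normality does not depend on the parameter, and normal lifts are sections of $\widehat P_0$. A connection satisfies the normalization condition if and only if its integral curves are, locally, normal lifts.

\begin{thm}[Doubrov--Zelenko {\cite[\S4.4]{dz}}]
\label{mainthm}
Let $\cN$ be a normalization condition and let $\Lambda$ be a curve of flags with constant symbol $\mg$.
\begin{enumerate}
\item There exist a quasi-principal subbundle $P\subset\widehat P_0$ with symbol $\ug_+$ and an Ehresmann connection $\cH$ on $P$ satisfying the normalization condition $\cN$. The bundle $P$ is closed in $\widehat P_0$ and meets every connected component of every fiber of $\widehat P_0$.
\item The pair $(P,\cH)$ with these properties is unique. Moreover, every quasi-principal subbundle with symbol $\ug_+$ and with a connection satisfying $\cN$ is an open subset of $P$, and its connection is the restriction of $\cH$.
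\item If $\cN$ is invariant, then $P$ is invariant under $U_+$ and, under the convention \eqref{levi}, is a principal $U_+$-bundle.
\end{enumerate}
\end{thm}

An open subbundle of $P$ inherits the symbol and the connection, so part (2) spells out the sense in which uniqueness is to be understood in \cite{dz}.

\section{Proof of Theorem \ref{mainthm}}
\label{proofsec}

Define $P\subset\widehat P_0$ as \emph{the union of all normal lifts}, and $\cH$ as \emph{the set of their tangent lines}. Since this involves no choices, it is enough to study $P$ and $\cH$ over an interval $I$ on which $\widehat P_0$ has a section $\sigma$.

\subsection{Coordinates}
For $k\geq1$ choose a complement $\qg_k$ to $\ug_k$ in $\g_k$. By \eqref{prolong}, $\ad\delta$ maps $\ug_{k+1}$ into $\ug_k$ and embeds $\qg_{k+1}$ into $\g_k/\ug_k$. Hence \eqref{normcond} gives
\begin{equation}
\label{split}
\g_k=\ug_k\oplus[\delta,\qg_{k+1}]\oplus\cN_k,\qquad k\geq0,
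\end{equation}
and $\ad\delta$ is injective on $\qg_{k+1}$.

The map $(a,x)\mapsto ae^x$ is a diffeomorphism of $U_0\times\g^1$ onto $U_0\exp\g^1$: one recovers $a$ as the component of degree $0$, and $x$ as the logarithm of a unipotent operator. If \eqref{levi} holds, put $Y_0=U_0$. In general let $Y_0$ be the union of the sets $hU_0$, with one $h$ from each left coset of the open subgroup $U_0\exp\g^1$ in $S$. Then every point of $\widehat P_0$ over $t\in I$ is written uniquely as
\[
\psi=\sigma(t)\,y_0\,e^x,\qquad x=\sum_{k\geq1}(y_k+z_k),\qquad
y_0\in Y_0,\quad y_k\in\ug_k,\quad z_k\in\qg_k .
\]
Put $z_0=0$. For a section $\psi(t)$ a dot denotes the derivative in $t$, except that $\dot y_0$ stands for $y_0^{-1}y_0'$. Thus $\dot y_k\in\ug_k$ for all $k\geq0$.

\subsection{The equations of normal lifts}

\begin{lem}
\label{elim}
There are smooth maps $F_k$ with values in $\ug_k$ and $Z_{k+1}$ with values in $\qg_{k+1}$, defined for all $t\in I$ and all $y$, such that a section over a subinterval of $I$ is normal if and only if for all $k\geq0$
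\begin{equation}
\tag{$E_k$}
\dot y_k=F_k(t,y_0,\dots,y_{k+1}),\qquad z_{k+1}=Z_{k+1}(t,y_0,\dots,y_k).
\end{equation}
\end{lem}

\begin{proof}
Put $B=y_0^{-1}C_\sigma(t)y_0$. Then $B\in\lambda\delta+\g^0$ with $\lambda=\lambda(t,y_0)\neq0$. By \eqref{gauge},
\[
C_\psi=e^{-x}(B+\dot y_0)e^x+e^{-x}(e^x)' .
\]
Expand the exponentials, which are polynomials, and collect the terms of degree $k\geq0$. All components of $x$ and $x'$ have positive degree. The only factor of negative degree is $\lambda\delta$, and it occurs at most once in each term. So the highest component of $x$ that can occur is $(x)_{k+1}$, which enters only through $\lambda[\delta,(x)_{k+1}]$. Derivatives of degree above $k$ do not occur, and those of degree $k$ occur only by themselves. Therefore
\begin{equation}
\label{expand}
(C_\psi)_k=\dot y_k+\lambda[\delta,y_{k+1}+z_{k+1}]+\dot z_k+R_k ,
\end{equation}
where $R_k$ is a smooth function of $t$, of $y_j,z_j$ with $j\leq k$, and of $\dot y_j,\dot z_j$ with $j<k$. It takes values in $\g_k$, since any values of its arguments are attained by some section.

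A section is normal if and only if $(C_\psi)_k\in\cN_k$ for all $k\geq0$. Suppose that the conditions of degree less than $k$ are together equivalent to $(E_0),\dots,(E_{k-1})$; for $k=0$ this is vacuous. These equations express $z_1,\dots,z_k$ and $\dot y_0,\dots,\dot y_{k-1}$ through $t,y_0,\dots,y_k$. By the chain rule they do the same for $\dot z_1,\dots,\dot z_k$, because $Z_1,\dots,Z_k$ involve only $t,y_0,\dots,y_{k-1}$. After these substitutions $\dot z_k+R_k$ becomes a smooth function of $t,y_0,\dots,y_k$. By \eqref{split} it equals $\alpha+[\delta,\beta]+\nu$, where $\alpha\in\ug_k$, $\beta\in\qg_{k+1}$ and $\nu\in\cN_k$ are smooth functions of the same variables. So for every solution of $(E_0),\dots,(E_{k-1})$
\[
(C_\psi)_k=\bigl(\dot y_k+\lambda[\delta,y_{k+1}]+\alpha\bigr)+[\delta,\lambda z_{k+1}+\beta]+\nu .
\]
The three terms lie in the three summands of \eqref{split}. Hence $(C_\psi)_k\in\cN_k$ if and only if
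\[
\dot y_k=-\lambda[\delta,y_{k+1}]-\alpha,\qquad z_{k+1}=-\beta/\lambda .
\]
This is $(E_k)$. The process is finite, since $\g_k=0$ for $k\geq\mu$.
\end{proof}

\subsection{Existence}
By Lemma \ref{elim}, the normal lifts are the solutions of the ordinary differential equation $\dot y=F(t,y)$, placed on the graph $z=Z(t,y)$. A solution passes through every point $(t,y)$. So over $I$ the set $P$ is this graph, and $\cH$ is the line field of this equation. Thus $P$ is a closed fiber subbundle and $\cH$ is an Ehresmann connection satisfying $\cN$. Being a graph, $P(t)$ meets each component of the fiber of $\widehat P_0$ in a nonempty connected set.

It remains to find the symbol. Take a curve $s\mapsto\psi(s)$ in a fiber $P(t)$. Its velocity at $s=0$ is determined by $\eta_0=y_0^{-1}\,dy_0/ds$ and $\eta_j=dy_j/ds$, $j\geq1$, and these $\eta_j\in\ug_j$ are arbitrary. Let $\eta_k$ be the first nonzero one. Then $dz_j/ds=0$ at $s=0$ for $j\leq k$, because $Z_j$ depends only on $t,y_0,\dots,y_{j-1}$. Hence at $s=0$
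\[
\psi^{-1}\frac{d\psi}{ds}=e^{-x}\eta_0e^x+e^{-x}\frac{d}{ds}e^x\equiv\eta_k\mod\g^{k+1}.
\]
So $\gr L_\psi=\ug_+$, which proves (1).

\subsection{Uniqueness}
Let $\widetilde P$ be a subbundle of $\widehat P_0$ with a connection $\widetilde\cH$ satisfying $\cN$. The local integral curves of $\widetilde\cH$ are normal lifts, so $\widetilde P\subset P$ and $\widetilde\cH=\cH|_{\widetilde P}$. If $\widetilde P$ has symbol $\ug_+$, then $\dim\widetilde P=\dim P$, so $\widetilde P$ is open in $P$. If it is also closed, then each $\widetilde P(t)$ is a union of components of $P(t)$. If in addition it meets every component of every fiber of $\widehat P_0$, then $\widetilde P=P$. This proves (2).

\subsection{The case of an invariant normalization condition}
Take for $\sigma$ a normal lift through a given point of $P$, so that $C_\sigma=\rho(t)\delta+n(t)$ with $n(t)\in\cN$. For a curve $b(t)$ in $U_+$, formula \eqref{gauge} gives
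\[
C_{\sigma b}=\rho\,b^{-1}\delta b+b^{-1}b'+b^{-1}nb .
\]
Here $b^{-1}nb\in\cN$ by invariance, and $b^{-1}\delta b\in\ug=\mg\oplus\ug_+$. Let $\pi:\ug\to\ug_+$ be the projection. Then $\sigma b$ is normal whenever
\[
b^{-1}b'=-\rho\,\pi(b^{-1}\delta b).
\]
This is an ordinary differential equation on $U_+$, and it has a local solution with any initial condition. Hence $\sigma(t)U_+\subset P(t)$, so $P$ is invariant under $U_+$.

Finally, under \eqref{levi} we have $Y_0=U_0$, so the graph $z=0$ lies in $\sigma U_+$, which lies in the graph $P$. Two graphs over the same domain coincide if one contains the other. Thus $P(t)=\sigma(t)U_+$, and $P$ is a principal $U_+$-bundle. This proves (3). \qed

\section{On the hypotheses of Theorem \ref{mainthm}}
\label{hypsec}

Nothing in this section is used in the proof.

\subsection{Complements that are not graded}

\begin{exm}
\label{nongraded}
Let $W$ have the basis $w_{-1},w_0,w_1,f$, where $\deg w_k=k-2$ and $\deg f=-2$. Define operators $\delta$ and $v_k$, $k=-1,0,1$, by
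\[
\delta w_1=w_0,\quad \delta w_0=w_{-1},\quad \delta w_{-1}=\delta f=0,\qquad v_kf=w_k,\quad v_kw_j=0 .
\]
Then $v_k$ has degree $k$, the $v_k$ commute, and $[\delta,v_k]=v_{k-1}$ with $v_{-2}=0$. Let $G$ consist of all $e^{t\delta}e^v$ with $v$ in the span of the $v_k$. Here $\ug_+=0$, $[\delta,\g^1]=\K v_0$ and $S=\exp(\K v_1)$. Over the flat curve the sections of $\widehat P_0$ are $\psi=e^{t\delta}e^{z(t)v_1}$, and
\[
C_\psi=\delta+zv_0+z'v_1 .
\]
The line $\cN=\K(v_0+v_1)$ satisfies \eqref{normcond} but is not graded. For this $\cN$ a lift is normal if and only if $z'=z$. Each solution $z=ce^t$, $c\in\K$, is a subbundle with all the properties listed in part (1). So uniqueness fails.
\end{exm}

\begin{rem}
The proof does extend to every subspace $\cN\subset\g^0$ such that $\gr\cN$ is a normalization condition. Such an $\cN$ is the graph of a linear map $\gr\cN\to\ug_++[\delta,\g^1]$ that strictly raises degrees. Normality then means that, for each $k\geq0$, the component $(C_\psi)_k$ minus a linear function of $(C_\psi)_0,\dots,(C_\psi)_{k-1}$ lies in $(\gr\cN)_k$. By \eqref{expand} this linear function can be absorbed into $R_k$, and nothing else changes.
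\end{rem}

\subsection{Disconnected groups}

\begin{rem}
\label{levirem}
For $s>0$ let $d_s$ act on $W_i$ as multiplication by $s^i$. Equality \eqref{levi} holds whenever all $d_s$ normalize $G$. This includes every connected $G$, because the $d_s$ normalize $\g$. Indeed, for $b\in S$ put $b(s)=\sum_ks^k(b)_k$, $0\leq s\leq1$. For $s>0$ we have $b(s)=d_sbd_s^{-1}\in G$. So $b(s)^{-1}b'(s)\in\g^1$ for $s>0$, and by continuity for $s=0$. Hence $b\in b(0)\exp\g^1$, and consequently $b(0)\in U_0$.
\end{rem}

\begin{exm}
In Example \ref{nongraded} replace $G$ by the subgroup in which the coefficient of $v_1$ in $v$ is an integer. Then $S=\exp(\mathbb Zv_1)$ and \eqref{levi} fails. The group $U_+$ is trivial, because it normalizes $\ug=\mg$ while $e^{-jv_1}\delta e^{jv_1}=\delta+jv_0$. The only normalization condition is $\cN=\g^0=\K v_0$, and it is invariant. Every section of $\widehat P_0$ is normal. So $P=\widehat P_0$ has infinitely many sheets and is not a principal $U_+$-bundle.
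\end{exm}

\end{document}
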